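\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{a4wide}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\fint}{\inte_f\!}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Finely continuous functions with pluripolar graph}
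\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finely continuous function on a fine domain in $\CC$ is finely holomorphic if and only if its graph is pluripolar. This is Shcherbina's theorem for the fine topology, which was known for functions that are finely locally of class $C^1$. The corresponding result holds on plurifine domains in $\CC^n$. We also prove that a pluripolar set meets a generic submanifold of class $C^1$ in a set of measure zero. Hence a $C^1$ function satisfies the Cauchy--Riemann equation almost everywhere on any set over which its graph is pluripolar.
\end{abstract}
\maketitle

\section*{Introduction}
In 1963 Nishino asked whether a continuous function on a disc has to be holomorphic when its graph is pluripolar. Forty years later Shcherbina \cite{Sh} proved that it does. Pluripolar graphs also occur over sets without interior points. Quasianalytic functions on the circle provide examples, see \cite{CLP}, and so do all finely holomorphic functions on fine domains, see \cite{EEW}. This led Edigarian and Wiegerinck \cite{EW} to the inverse problem: which analytic properties of a function follow from the pluripolarity of its graph, if the set on which it is defined is not open? For fine domains this is Nishino's question in the fine topology: \emph{is a finely continuous function with pluripolar graph finely holomorphic?}

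We answer this question affirmatively in Section \ref{sec2}. Theorem \ref{compact} says that a continuous function with pluripolar graph on an arbitrary compact set $K\subset\CC$ is finely holomorphic on the fine interior of $K$. It follows that among finely continuous functions, the finely holomorphic ones are exactly those with pluripolar graph (Theorem \ref{main}). Theorem \ref{several} characterizes weakly plurifinely holomorphic functions of several variables in the same way. Section \ref{sec3} deals with sets that may have no fine interior. There we show that a pluripolar set meets a generic $C^1$ manifold in a set of measure zero (Theorem \ref{generic}). Consequently $\bar\partial f=0$ almost everywhere on any set over which a $C^1$ function $f$ has a pluripolar graph, and Shcherbina's theorem holds for functions in $W^{1,1}_{\rm loc}$.

The closest earlier work is \cite{EW}. There Theorem \ref{compact} is proved for restrictions of $C^1$ functions, and Theorem \ref{main} for functions that are finely locally such restrictions. The proof attaches analytic discs to the graph, and so depends on its smoothness. The statement on sets of measure zero is due to Sadullaev \cite{Sa} for manifolds of class $C^3$ and to Coupet \cite{Co} for class $C^2$, and Edlund \cite{Ed} applied it to graphs of $C^2$ functions. The difficulties that Coupet and Edlund met in class $C^1$ are described in \cite{EW}, where it is shown instead that the complement of a pluripolar set in a maximal totally real $C^1$ manifold is nowhere thin on the manifold. Sadullaev and Zeriahi \cite{SZ} proved the same for the complement of a null set in a generic $C^2$ manifold. Theorem \ref{generic} contains both of these results.

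The use of wedges in Section \ref{sec2} comes from the paper of Fuglede, Groot and Wiegerinck on fine domains of existence, \cite{FGW}. They use Runge's theorem to make a function large on a sequence of compact barriers. If the function extended, it would be bounded on a suitable wedge, and this is impossible because the wedge has to cross the barriers. Our argument is similar, with a plurisubharmonic function $\phi$ that equals $-\infty$ on the graph. Wedges give a small loop around the graph on which $\phi$ is bounded. The barriers are $3$-chains in Runge open sets, and the loop has to cross each of them.

The use of linking numbers, of small multiples of $\phi$, and of a comparison of $\re f$ with the solution of a Dirichlet problem is taken from Shcherbina's proof, whose topological part goes back to Alexander \cite{Al}. That proof needs the graph over a full disc, whereas a compact fine neighborhood may be nowhere dense. What we add is that the graph can be filled in arbitrarily over the holes. The filling is hidden in a sublevel set of a plurisubharmonic function, in general discontinuous, which is obtained by sweeping onto the holes. Section \ref{sec3} is independent of Section \ref{sec2} and uses analytic discs.

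The known results that we rely on are stated in Section \ref{sec1}.

\section{Preliminaries on the fine topology and pluripolar sets}\label{sec1}

We write $B(a,r)$ for an open disc or ball, $|E|$ for Lebesgue measure, and $\Gamma_f(E)=\{(z,f(z)):z\in E\}$ for the graph of $f$ over $E$. Subharmonic and plurisubharmonic functions are not identically $-\infty$ on any component of their domain. A set $P\subset\CC^n$ is \emph{pluripolar} if $P\subset\{\phi=-\infty\}$ for a plurisubharmonic function $\phi$ on $\CC^n$. By Josefson's theorem \cite{Jo} this is a local property, hence it is preserved by biholomorphic maps. A set $E\subset\CC^n$ is \emph{thin} at $p$ if $p$ is not a limit point of $E$, or if some plurisubharmonic function $\phi$ near $p$ satisfies
\[
\limsup_{z\to p,\ z\in E\setminus\{p\}}\phi(z)<\phi(p).
\]

The fine topology on $\CC$ is generated by the subharmonic functions, and $\fint K$ denotes the fine interior of $K$. Polar sets are finely closed and have no fine interior. A Euclidean domain is finely connected, and it remains so after removal of a polar set, cf.~\cite[Theorem 12.2]{Fu72}. As in \cite{FGW}, a \emph{wedge} is a path made up of two line segments of the same length.

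\begin{theorem}[\cite{Fu80}, see also \cite{Ly}]\label{wedge}
Each point of a finely open set $U\subset\CC$ has a fine neighborhood in which any two distinct points are the endpoints of a wedge contained in $U$.
\end{theorem}

We use this theorem in the following form. Note that $\psi(c)=-\infty$ is allowed.

\begin{lemma}\label{loop}
Let $\psi$ be subharmonic on $\CC$, let $c\in\CC$ and $\delta>0$. Then $B(c,\delta)\setminus\{c\}$ contains a closed polygon that winds once around $c$ and on which $\psi$ is bounded below.
\end{lemma}
\begin{proof}
Let $O$ be a Euclidean domain. Call two points of the fine domain $O\cap\{\psi>-\infty\}$ equivalent if they are joined by a polygon in $O$ on which $\psi$ is bounded below. Theorem \ref{wedge}, applied at $p$ to the finely open set $O\cap\{\psi>\psi(p)-1\}$, shows that the class of $p$ is a fine neighborhood of $p$. So the classes are finely open, and there is only one.

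We may assume $c=0$. Choose $p,q\in B(0,\delta)$ at which $\psi$ is finite, with $\im p<0<\im q$. Join $p$ to $q$ as above in $O=B(0,\delta)\setminus(-\delta,0]$, and join $q$ to $p$ in $O=B(0,\delta)\setminus[0,\delta)$.
\end{proof}

\begin{definition}
A function on a finely open set $U\subset\CC$ is \emph{finely holomorphic} if every point of $U$ has a compact fine neighborhood $K\subset U$ on which the function is a uniform limit of rational functions with poles off $K$.
\end{definition}

Here and below, topological terms without the qualifier ``fine'' refer to the Euclidean topology. All that we need about finely harmonic functions is contained in the next two theorems.

\begin{theorem}\label{fine}
Let $U\subset\CC$ be finely open and let $f:U\to\CC$.
\begin{enumerate}
\item If $f$ is finely continuous, then every point of $U$ has a compact fine neighborhood $K\subset U$ such that $f|_K$ is continuous.
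\item If $f$ is a uniform limit of finely harmonic functions, then $f$ is finely harmonic.
\item The function $f$ is finely holomorphic if and only if $f$ and $zf$ are finely harmonic.
\end{enumerate}
\end{theorem}

Statement (1) is the Brelot property, see \cite{Fu74, Fu88}. For (2) see \cite[Lemma 9.6]{Fu72}, and for (3) see \cite{Ly, Fu81}.

\begin{theorem}\label{sweep}
Let $p\ge0$ be a bounded superharmonic function on a disc $B$. For $A\subset B$ the regularized reduced function $\widehat R^A_p$, relative to $B$, has the following properties.
\begin{enumerate}
\item It is superharmonic on $B$ and harmonic on $B\setminus\overline A$, and $0\le\widehat R^A_p\le p$. If $A$ is open, then $\widehat R^A_p=p$ on $A$.
\item If $A_j$ increases to $A$, then $\widehat R^{A_j}_p$ increases to $\widehat R^A_p$.
\item It is finely harmonic on $\fint(B\setminus A)$.
\end{enumerate}
\end{theorem}

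See \cite[Sections 5.3 and 5.7]{ArGa} for (1) and (2), and \cite[\S\S 9--11]{Fu72} for (3).

The \emph{plurifine topology} on $\CC^n$ is generated by the plurisubharmonic functions. It induces the fine topology on every complex line, \cite[Lemma 2.1]{EFW}. A function on a plurifinely open set is \emph{weakly plurifinely holomorphic} if it is plurifinely continuous and its restrictions to complex lines are finely holomorphic. For $n=1$ this is fine holomorphy.

\begin{theorem}[{\cite[Proposition 2.16 and Corollary 3.8]{EFW}}]\label{pluri}
Let $\Omega\subset\CC^n$ be a plurifine domain.
\begin{enumerate}
\item The graph of a weakly plurifinely holomorphic function on $\Omega$ is pluripolar.
\item Let $f:\Omega\to\CC$ be plurifinely locally bounded, and weakly plurifinely holomorphic off a plurifinely closed pluripolar set $P$. Then $f|_{\Omega\setminus P}$ has a plurifine limit at each point of $\Omega$, and these limits define a weakly plurifinely holomorphic function on $\Omega$.
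\end{enumerate}
\end{theorem}

Our barriers are supplied by a classical property of Runge pairs. Homology is singular homology with integer coefficients.

\begin{theorem}\label{runge}
Let $N\subset\CC$ be open, let $\Delta$ be a disc, and let $\psi$ be plurisubharmonic on $G=N\times\Delta$. Then the open set $Y=\{\psi<0\}$ satisfies $H_2(Y)=0$.
\end{theorem}
\begin{proof}
The set $G$ is pseudoconvex, so holomorphic and plurisubharmonic hulls in $G$ coincide, \cite[Theorem 4.3.4]{Ho}. Since $\psi$ has a negative maximum on any compact subset of $Y$, the holomorphic hull in $G$ of such a set is a compact subset of $Y$. Thus $Y$ is Stein and Runge in $G$. By the theorem of Andreotti and Narasimhan \cite{AN}, a Runge pair of $n$-dimensional Stein manifolds has no relative homology in degrees above $n$. Hence $H_3(G,Y)=0$, and $H_2(Y)$ injects into $H_2(G)=H_2(N)=0$.
\end{proof}

\section{Pluripolar graphs over finely open sets}\label{sec2}

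A $2$-cycle $\Sigma$ and a closed curve $\gamma$ in $\CC^2$ with disjoint supports have a linking number. It is the intersection number of $\Sigma$ with a $2$-chain bounded by $\gamma$, and it is unchanged under homotopies of $\gamma$ that avoid $\Sigma$. If it is not zero, then $\gamma$ meets every $3$-chain with boundary $\Sigma$.

\begin{lemma}\label{barrier}
Let $N\subset\CC$ be bounded and open. Let $v$ be plurisubharmonic on $N\times\CC$ and let $\phi$ be plurisubharmonic on $\CC^2$. Suppose that $\Sigma$ is a $2$-cycle and $\gamma$ a closed curve in $N\times\CC$ such that
\begin{enumerate}
\item[(a)] the support of $\Sigma$ lies in $\{v<0\}\cup\{\phi=-\infty\}$;
\item[(b)] $v\ge\delta$ on $\gamma$, for some $\delta>0$;
\item[(c)] $\Sigma$ and $\gamma$ are disjoint and have non-zero linking number.
\end{enumerate}
Then $\phi$ is not bounded below on $\gamma$.
\end{lemma}
\begin{proof}
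Take a disc $\Delta$ such that $G=N\times\Delta$ contains $\Sigma$ and $\gamma$. After subtracting a constant we have $\phi\le0$ on $G$. By (a), the cycle $\Sigma$ lies in each of the sets
\[
Y_j=\{x\in G: v(x)+\phi(x)/j<0\},\qquad j=1,2,\ldots.
\]
Theorem \ref{runge} gives a $3$-chain $W_j$ in $Y_j$ with boundary $\Sigma$. By (c), the curve $\gamma$ meets $W_j$ in some point $x_j$. By (b), $\phi(x_j)<-jv(x_j)\le-j\delta$.
\end{proof}

The lemma yields a maximum principle. It is essential for the application that the function $s$ below need not be continuous.

\begin{prop}\label{max}
Let $K$ be a compact subset of a bounded open set $N\subset\CC$, and let $F:\CC\to\CC$ be continuous. Let $\phi$ be plurisubharmonic on $\CC^2$ and equal to $-\infty$ on $\Gamma_F(K)$. Suppose that $s$ is subharmonic on $N$ and that
\begin{equation}\label{off}
\re F+s<0\quad\text{on } N\setminus K.
\end{equation}
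Then $\re F(a)+s(a)\le0$ for every $a\in K$ with $\phi(a,\cdot)\not\equiv-\infty$.
\end{prop}
\begin{proof}
Put $v(z,w)=\re w+s(z)$. As $s$ is bounded above on $K$, there is a continuous function $\chi\ge0$ with compact support in $N$ such that $\chi>\re F+s$ on $K$. Together with \eqref{off} this gives
\begin{equation}\label{lower}
v<0\quad\text{on }\Gamma_{F-\chi}(N).
\end{equation}
Let $Q\subset N$ be a finite union of closed squares of a grid, with $K\cup\supp\chi$ in its interior. We regard $Q$ as a positively oriented $2$-chain. Since $\chi=0$ on $\partial Q$, the chain
\[
\Sigma=\Gamma_F(Q)-\Gamma_{F-\chi}(Q)
\]
is a cycle. It satisfies (a) of Lemma \ref{barrier}. Indeed, $\phi=-\infty$ on $\Gamma_F(K)$, and $v<0$ on the rest of $\Sigma$ by \eqref{off} and \eqref{lower}.

Now let $a\in K$ with $\phi(a,\cdot)\not\equiv-\infty$, and assume that $\re F(a)+s(a)=2\delta>0$. Then $v>\delta$ on the vertical disc $D=\{a\}\times B(F(a),\delta)$. By \eqref{lower}, $D$ meets $\Sigma$ only in its center. The homeomorphism $(z,w)\mapsto(z,w-F(z))$ of $\CC^2$ takes $D$ to $\{a\}\times B(0,\delta)$ and $\Gamma_F(Q)$ to $Q\times\{0\}$, and these cross transversally at $(a,0)$. Therefore a closed curve in the punctured disc $D\setminus\{(a,F(a))\}$ that winds once around the center has linking number $\pm1$ with $\Sigma$. According to Lemma \ref{barrier}, $\phi$ is unbounded below on every such curve. This contradicts Lemma \ref{loop}, applied to $\psi=\phi(a,\cdot)$ and $c=F(a)$.
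\end{proof}

\begin{theorem}\label{compact}
Let $K\subset\CC$ be compact and let $f:K\to\CC$ be continuous. If $\Gamma_f(K)$ is pluripolar, then $f$ is finely holomorphic on $\fint K$.
\end{theorem}
\begin{proof}
We first show that $\re f$ is finely harmonic on $\fint K$. Let $\phi$ be plurisubharmonic on $\CC^2$ with $\phi=-\infty$ on $\Gamma_f(K)$. The set $P=\{z:\phi(z,\cdot)\equiv-\infty\}$ is polar, because it is contained in $\{\phi(\cdot,w_0)=-\infty\}$ for every $w_0$. Take a disc $B\supset K$ and extend $f$ to a continuous function $F$ on $\CC$ with compact support in $B$.

Let $\delta>0$, and choose a real function $g\in C^\infty_0(B)$ with $|\re F-g|<\delta$. Splitting the Laplacian of $g$ into its negative and positive parts, we write $g=p_1-p_2$, where $p_1,p_2\ge0$ are bounded Green potentials on $B$. Put $A=B\setminus K$ and
\[
H=\widehat R^A_{p_1}-\widehat R^A_{p_2}.
\]
By Theorem \ref{sweep} (3), $H$ is finely harmonic on $\fint K$. We claim that
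\begin{equation}\label{approx}
|\re f-H|\le\delta\quad\text{on }K\setminus P.
\end{equation}

Let $(L_j)$ be an increasing sequence of compact sets with union $A$. The set $N_j=B\setminus L_j$ is an open neighborhood of $K$, and $\widehat R^{L_j}_{p_2}$ is harmonic on it. Hence
\[
s_j=\widehat R^{L_j}_{p_2}-\widehat R^A_{p_1}-\delta
\]
is subharmonic on $N_j$. On $N_j\setminus K\subset A$ we have, by Theorem \ref{sweep} (1),
\[
\re F+s_j\le\re F+p_2-p_1-\delta=\re F-g-\delta<0.
\]
Proposition \ref{max} gives $\re f\le-s_j$ on $K\setminus P$. Letting $j\to\infty$ and using Theorem \ref{sweep} (2), we find $\re f\le H+\delta$ on $K\setminus P$. The same argument applies to $-F$ and $\phi(z,-w)$, with $p_1$ and $p_2$ interchanged. It gives $-\re f\le-H+\delta$ on $K\setminus P$, and \eqref{approx} follows.

The function $\re f-H$ is finely continuous on $\fint K$, and $P$ has no fine interior. So $|\re f-H|\le\delta$ on all of $\fint K$. As $\delta$ was arbitrary, $\re f$ is finely harmonic there by Theorem \ref{fine} (2).

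Finally, fix $c\notin K$. The maps $(z,w)\mapsto(z,iw)$ and $(z,w)\mapsto(z,(z-c)w)$ are biholomorphic on $\{z\ne c\}$. Hence $if$, $(z-c)f$ and $i(z-c)f$ also have pluripolar graphs over $K$, and their real parts are finely harmonic on $\fint K$. Thus $f$ and $zf$ are finely harmonic on $\fint K$, and Theorem \ref{fine} (3) completes the proof.
\end{proof}

We can now answer Nishino's question for the fine topology.

\begin{theorem}\label{main}
Let $U\subset\CC$ be a fine domain. A function $f:U\to\CC$ is finely holomorphic if and only if it is finely continuous and $\Gamma_f(U)$ is pluripolar.
\end{theorem}
\begin{proof}
A finely holomorphic function is finely continuous, and its graph is pluripolar by \cite{EEW}, cf.~Theorem \ref{pluri} (1). Conversely, let $f$ be finely continuous with pluripolar graph, and let $a\in U$. By Theorem \ref{fine} (1) there is a compact set $K\subset U$ with $a\in\fint K$ such that $f|_K$ is continuous. By Theorem \ref{compact}, $f$ is finely holomorphic on $\fint K$.
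\end{proof}

The passage to several variables needs the Brelot property only on complex lines.

\begin{theorem}\label{several}
Let $\Omega\subset\CC^n$ be a plurifine domain. A function $f:\Omega\to\CC$ is weakly plurifinely holomorphic if and only if it is plurifinely continuous and $\Gamma_f(\Omega)$ is pluripolar in $\CC^{n+1}$.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{pluri} (1). For sufficiency, let $\phi$ be plurisubharmonic on $\CC^{n+1}$ and equal to $-\infty$ on the graph. Choose $w_0\in\CC$ with $\phi(\cdot,w_0)\not\equiv-\infty$. Then $P=\{\phi(\cdot,w_0)=-\infty\}$ is plurifinely closed and pluripolar.

Let $L$ be a complex line that meets $\Omega\setminus P$. Then $\phi\not\equiv-\infty$ on $L\times\CC$, so the finely continuous function $f|_{\Omega\cap L}$ has a pluripolar graph in $L\times\CC$. By Theorem \ref{main} it is finely holomorphic on each fine component of $\Omega\cap L$. Hence $f$ is weakly plurifinely holomorphic on $\Omega\setminus P$. Being plurifinely continuous, $f$ is plurifinely locally bounded, and it coincides with the extension given by Theorem \ref{pluri} (2).
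\end{proof}

\begin{example}
In Theorem \ref{main}, fine continuity cannot be replaced by approximate continuity, even if continuity on every real line is assumed as well. There is a non-constant entire function $g$ that tends to $0$ as $z\to\infty$ outside the half-strip $S=\{\re z\ge0,\ \pi\le\im z\le3\pi\}$, cf.~\cite[Section 4.1]{Ha}. Put $f(z)=g(1/z)$ for $z\ne0$ and $f(0)=0$. Every real line through $0$ meets $S$ in a bounded set, and $\{z:1/z\in S\}$ has density zero at $0$. So $f$ has both continuity properties. Its graph is pluripolar, being the union of a complex curve and a point. But $f$ is not holomorphic on $\CC$, and on Euclidean domains fine holomorphy is ordinary holomorphy.
\end{example}

\section{Pluripolar graphs over sets of positive measure}\label{sec3}

A compact set of positive area may have no fine interior, and then Theorem \ref{compact} gives no information. For $C^1$ functions we treat such sets by means of the analytic discs of Bishop \cite{Bi} and Pinchuk \cite{Pi}, as was done in \cite{Sa, Co, EW}. In class $C^1$ the boundaries of these discs are not known to form a differentiable family. Coupet \cite{Co} showed, however, that they depend on the parameters in a Sobolev sense, and we observe that this suffices. The reason is that a continuous map $\RR^n\to\RR^n$ of class $W^{1,q}$, $q>n$, takes sets of small measure to sets of small measure, a fact due to Marcus and Mizel \cite{MM}. We include proofs of the versions that we need.

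\begin{prop}\label{estimate}
There are constants $\eps\in(0,1)$, $R>4$ and $C>0$, depending only on $n$, with the following property. Let $h:\RR^n\to\RR^n$ have Lipschitz constant at most $\eps$, and let $|h(0)|\le2$. Let $\phi\le0$ be plurisubharmonic on $B(0,R)\subset\CC^n$, let $t>0$, and put
\[
E=\{x\in\RR^n:|x|<1,\ \phi(x+ih(x))<-t\}.
\]
Then
\[
t\,|E|^2\le C\int_{B(0,R)}|\phi|.
\]
\end{prop}
\begin{proof}
All constants depend only on $n$. Let $\sigma$ be normalized arc length on the unit circle $\TT$, and let $\|\cdot\|$ be the norm of $L^{2n}(\TT,\RR^n)$. Let $T$ be the conjugation operator, acting on each component and normalized so that $Tu$ has mean zero. By the theorem of M.~Riesz it is bounded on this space. We take $\eps$ so small that $\eps\|T\|\le1/2$. Fix a smooth real function $\psi$ on $\TT$ with mean $1$ that vanishes on the right half $\TT^+$ of the circle.

We first construct the discs. For $a,b\in\RR^n$ the contraction principle gives a unique solution $u=u_{a,b}\in L^{2n}(\TT,\RR^n)$ of Bishop's equation
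\begin{equation}\label{bishop}
u=a-T(h\circ u+b\psi).
\end{equation}
Subtracting two such equations, we obtain
\begin{equation}\label{lip}
\|u_{a,b}-u_{a',b'}\|\le2|a-a'|+2\|(b-b')T\psi\|\le C_0|(a,b)-(a',b')|,
\end{equation}
where $C_0$ does not depend on $\eps$. We require in addition that $\eps C_0\le1/2$.

From now on $|b|\le1$. Since $T$ commutes with rotations, the same subtraction gives $\|u(\cdot+\tau)-u\|\le C|\tau|$. So the functions $u_{a,b}$ have derivatives bounded in $L^{2n}$, and they are equicontinuous on $\TT$. In view of \eqref{lip}, $u_{a,b}(\theta)$ is then jointly continuous in $(\theta,a,b)$. As $u_{a,b}$ has mean $a$, we also have
\begin{equation}\label{near}
|u_{a,b}(\theta)-a|\le C_1.
\end{equation}
By \eqref{bishop}, the continuous function $u+i(h\circ u+b\psi)$ extends to a continuous map $A_{a,b}$ of the closed unit disc into $\CC^n$ that is holomorphic in the interior. It satisfies
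\[
A_{a,b}=u_{a,b}+ih\circ u_{a,b}\ \text{ on }\TT^+,\qquad
A_{a,b}(0)=a+ib+i\int_\TT h\circ u_{a,b}\,d\sigma.
\]
By \eqref{lip}, the last integral has Lipschitz constant at most $\eps C_0\le1/2$ as a function of $(a,b)$. Hence
\begin{equation}\label{centers}
|A_{a,b}(0)-A_{a',b'}(0)|\ge\tfrac12|(a,b)-(a',b')|.
\end{equation}
Let $Q$ be the open ball in $\RR^n$ with center $0$ and radius $C_1+2$. By \eqref{near} and the maximum principle we can fix $R>4$ such that all discs $A_{a,b}$ with $a\in Q$ lie in $B(0,R)$.

Next we show that a definite portion of the boundaries of these discs lies over $E$. Fix $b$, write $U_\theta(a)=u_{a,b}(\theta)$, and put
\[
G_\theta=\{a\in Q:U_\theta(a)\in E\}.
\]
The set $E$ is open because $\phi$ is upper semicontinuous, so $G_\theta$ is open too. If $x\in E$, then by \eqref{near} the continuous map $a\mapsto x+a-U_\theta(a)$ sends the closed ball with center $x$ and radius $C_1$ into itself. By Brouwer's theorem it has a fixed point $a$, and there $U_\theta(a)=x$. Thus $U_\theta(G_\theta)=E$ for every $\theta$.

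By \eqref{lip}, the difference quotients of $U_\theta(a)$ with respect to $a$ are bounded in $L^{2n}(\TT\times Q)$. Therefore $U_\theta\in W^{1,2n}(Q)$ for almost every $\theta$, and
\begin{equation}\label{energy}
\int_\TT\int_Q|DU_\theta(a)|^{2n}\,da\,d\sigma(\theta)\le C.
\end{equation}
For such $\theta$ and any closed cube $S\subset Q$, Morrey's inequality gives
\[
|U_\theta(S)|\le C\bigl(\diam U_\theta(S)\bigr)^n\le C|S|^{1/2}\Bigl(\int_S|DU_\theta|^{2n}\Bigr)^{1/2}.
\]
Write $G_\theta$ as a countable union of closed cubes with disjoint interiors. Summation and the Cauchy--Schwarz inequality yield
\[
|E|=|U_\theta(G_\theta)|\le C|G_\theta|^{1/2}\Bigl(\int_Q|DU_\theta|^{2n}\Bigr)^{1/2}.
\]
We integrate over $\TT^+$ and use Cauchy--Schwarz again. With \eqref{energy} and Fubini's theorem we obtain
\begin{equation}\label{portion}
|E|^2\le C\int_{\TT^+}|G_\theta|\,d\sigma(\theta)
=C\int_Q\sigma\{\theta\in\TT^+:u_{a,b}(\theta)\in E\}\,da.
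\end{equation}

Since $\phi\le0$, the submean inequality for $\phi\circ A_{a,b}$ shows that
\[
t\,\sigma\{\theta\in\TT^+:u_{a,b}(\theta)\in E\}\le|\phi(A_{a,b}(0))|.
\]
Insert this in \eqref{portion} and integrate over $|b|\le1$. By \eqref{centers},
\[
t\,|E|^2\le C\int_{|b|\le1}\int_Q|\phi(A_{a,b}(0))|\,da\,db\le2^{2n}C\int_{B(0,R)}|\phi|.\qedhere
\]
\end{proof}

A real submanifold $M$ of an open set in $\CC^n$ is \emph{generic} if $T_pM+iT_pM=\CC^n$ for all $p\in M$. In real dimension $n$ these are the maximal totally real submanifolds. We denote outer surface measure on $M$ by $\lambda_M$.

\begin{theorem}\label{generic}
Let $M\subset\CC^n$ be a generic submanifold of class $C^1$ and of real dimension $k$, and let $E\subset M$.
\begin{enumerate}
\item If $E$ is pluripolar, then $\lambda_M(E)=0$.
\item If $E$ is thin at $p\in M$, then $r^{-k}\lambda_M(E\cap B(p,r))\to0$ as $r\to0$. In particular, a subset of full measure in $M$ is not thin at any point of $M$.
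\end{enumerate}
\end{theorem}
\begin{proof}
Both assertions are local and are unaffected by complex affine changes of coordinates. Let $p\in M$. Since $T_pM$ contains a complex basis of $\CC^n$, we may assume that $p=0$ and that $M$ consists near $0$ of the points
\[
x+i(y,g(x,y)),\qquad x\in\RR^n,\ y\in\RR^{k-n},
\]
where $g$ is a $C^1$ map into $\RR^{2n-k}$ with $g(0)=0$ and $Dg(0)=0$. For small $r$ and all $|y|<1$, the map $h_y(x)=(y,g(rx,ry)/r)$ has Lipschitz constant at most $\eps$ on $\{|x|\le1\}$, and $|h_y(0)|\le2$. We extend it to $\RR^n$ by composing with the nearest point projection onto $\{|x|\le1\}$.

Let $\phi\le0$ be plurisubharmonic on $B(0,Rr)$. Apply Proposition \ref{estimate} to $h_y$ and $z\mapsto\phi(rz)$, take square roots, and integrate over $|y|<1$. As $\lambda_M$ is comparable to $dx\,dy$ near $0$, we find for all $t>0$
\begin{equation}\label{scaled}
r^{-k}\lambda_M\bigl(M\cap B(0,r)\cap\{\phi<-t\}\bigr)
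\le C\Bigl(\frac1{t\,r^{2n}}\int_{B(0,Rr)}|\phi|\Bigr)^{1/2}.
\end{equation}

For (1), fix a small $r$, take such a $\phi$ with $\phi=-\infty$ on $E\cap B(0,r)$, and let $t\to\infty$.

For (2) we may assume that $0$ is a limit point of $E$. Then there are $t>0$ and a plurisubharmonic function $\phi$ near $0$, with $\phi(0)=0$, such that $\phi<-t$ on $E\setminus\{0\}$ near $0$. Put $m_r=\sup_{B(0,Rr)}\phi\ge0$. By upper semicontinuity $m_r\to0$ as $r\to0$, and by the submean inequality the mean of $m_r-\phi$ over $B(0,Rr)$ is at most $m_r$. Applying \eqref{scaled} to $\phi-m_r$, we get
\[
r^{-k}\lambda_M(E\cap B(0,r))\le C(m_r/t)^{1/2}\to0.\qedhere
\]
\end{proof}

For compact $K\subset\CC$, let $R(K)$ be the uniform closure on $K$ of the rational functions with poles off $K$. Part (1) of the next corollary is Edlund's theorem, with $C^1$ in place of $C^2$.

\begin{corollary}\label{CR}\hfill
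\begin{enumerate}
\item Let $f\in C^1(\CC)$ and $E\subset\CC$. If $\Gamma_f(E)$ is pluripolar, then $\bar\partial f=0$ almost everywhere on $E$. If moreover $E$ is compact, then $f|_E\in R(E)$.
\item Let $D\subset\CC$ be open and $f\in W^{1,1}_{\rm loc}(D)$. If the graph of $f$ over a set of full measure in $D$ is pluripolar, then $f$ agrees almost everywhere with a holomorphic function.
\end{enumerate}
\end{corollary}
\begin{proof}
The graph of a $C^1$ function $f$ over the open set $\{\bar\partial f\ne0\}$ is a maximal totally real $C^1$ submanifold of $\CC^2$. So the first assertion follows from Theorem \ref{generic} (1). If $E$ is compact, we may assume that $f$ has compact support, so that $f$ is the Cauchy transform of $\bar\partial f$. Let $E_\delta$ be the $\delta$-neighborhood of $E$. The Cauchy transform of the restriction of $\bar\partial f$ to $\CC\setminus E_\delta$ is holomorphic near $E$. It tends to $f$ uniformly as $\delta\to0$, because $\bar\partial f$ is bounded, vanishes almost everywhere on $E$, and $|E_\delta\setminus E|\to0$. Runge's theorem gives $f|_E\in R(E)$.

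For (2) we use the Lusin property of Sobolev functions, \cite[Section 6.6]{EG}: locally, outside a set of arbitrarily small measure, $f$ and its weak derivative coincide with a $C^1$ function and its derivative. By (1), $\bar\partial f=0$ almost everywhere, and Weyl's lemma applies.
\end{proof}

\begin{question}
Let $f$ be continuous on a compact set $K\subset\CC$, with $\Gamma_f(K)$ pluripolar. By Theorem \ref{compact}, every point of $\fint K$ has a compact fine neighborhood $L$ with $f|_L\in R(L)$. By Corollary \ref{CR}, $f\in R(K)$ if $f$ has a $C^1$ extension. We do not know whether these two results have a common generalization. Does $f$ always belong to $R(K)$?
\end{question}

\end{document}
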